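\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\F}{\mathcal F}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Contraction property beyond holomorphic functions]{Contraction property beyond holomorphic functions: discrete series, harmonic functions and wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all non-holomorphic discrete series of simple linear Lie groups whose coherent states maximize every convex Wehrl-type functional. They form two families, one for the M\"obius group $\Spin(2m,1)$ and one for $\Sp(m,1)$. The positive part rests on a monotonicity theorem that dispenses with the log-subharmonicity used by Kulikov and Kalaj. That theorem also gives contractive inclusions between harmonic Hardy and Bergman spaces, and a Faber--Krahn inequality for wavelet transforms in every dimension.
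\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\B$ be the unit ball of $\R^n$, $n\ge3$, with hyperbolic measure $d\tau=2^n(1-|x|^2)^{-n}dx$, and let $\sigma$ be the normalized measure on $\mathbb S=\partial\B$. For $p>0$ and $\alpha>n-1$ the Bergman and Hardy norms of a scalar or vector function are
\[
\|f\|_{\alpha,p}^p=c_\alpha\int_\B|f|^p(1-|x|^2)^\alpha d\tau,\qquad
\|f\|_{n-1,p}^p=\sup_{r<1}\int_{\mathbb S}|f(r\zeta)|^pd\sigma(\zeta),
\]
where $c_\alpha$ is fixed by $\|1\|_{\alpha,p}=1$.

For nonnegative integrable functions on a measure space we write $u\prec u_0$ if
\[
\int u=\int u_0\quad\text{and}\quad\int(u-t)_+\le\int(u_0-t)_+\quad\text{for all }t>0.
\]
When $u_0\le1$, this gives $\int\Phi(u)\le\int\Phi(u_0)$ for every continuous convex $\Phi$ on $[0,1]$ with $\Phi(0)=0$; see Lemma~\ref{convex}. The choice $\Phi(t)=t^r$ yields sharp norm inequalities, and $\Phi(t)=t\log t$ yields an entropy inequality.

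\subsection{Admissible classes}
We study three kinds of functions.

\emph{Matrix coefficients.} Let $G$ be a connected noncompact simple linear Lie group with maximal compact subgroup $K$, and let $(\pi,\mathcal H)$ be a discrete series representation. Let $V\subset\mathcal H$ be its lowest $K$-type, with highest weight $\lambda$ and unit highest weight vector $v_0$. The unimodular multiples of the vectors $\pi(g)v_0$ are the \emph{coherent states}. For a unit vector $f$ put
\[
u_f(g)=|\ip f{\pi(g)v_0}|^2 .
\]
By the orthogonality relations we can normalize Haar measure so that $\int_Gu_f=1$ for all such $f$. The \emph{Wehrl entropy} of $f$ is $-\int_Gu_f\log u_f$.

\begin{definition}
We say that $\pi$ has the Lieb--Solovej property if $u_f\prec u_{v_0}$ for every unit vector $f$. The same term is used for an irreducible representation of a compact connected group, with $v_0$ its highest weight vector.
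\end{definition}

\emph{Functions with a subharmonic power.} For $\theta>0$ let $\mathfrak S_\theta$ be the class of functions $f$ for which $|f|^\theta$ is subharmonic in the Euclidean sense. The classes increase with $\theta$, and $\mathfrak S_1$ contains the harmonic functions. By a theorem of Calder\'on and Zygmund \cite{CZ}, the tensor of $k$th derivatives of a real harmonic function $U$ on a domain in $\R^n$ satisfies
\begin{equation}\label{CZ}
\nabla^kU\in\mathfrak S_{\theta_k},\qquad\theta_k=\frac{n-2}{n-2+k}.
\end{equation}
This extends to complex $U$, because the $\ell^{2/\theta_k}$ norm of a pair of nonnegative subharmonic functions is subharmonic.

\emph{Wavelet transforms.} Let $d\ge2$ and $k\ge2$ be integers. Using the unitary Fourier transform on $\R^d$, define
\[
\widehat\varphi_k(\xi)=|\xi|^{(k-1)/2}e^{-|\xi|},\qquad
\widehat\psi_k(\xi)=C_k\,\widehat\varphi_k(\xi)\,\bigl(-i\xi/|\xi|,\,-1\bigr)^{\otimes k},
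\]
where $C_k^{-2}=2(2\pi)^d(k-2)!$. The components of the real vector window $\psi_k$ are multiples of the Poisson wavelet $\varphi_k$ and of its Riesz transforms of order at most $k$; compare \cite{UV}. On the upper half-space, with hyperbolic measure $d\tau=y^{-d-1}dx\,dy$, put
\[
\mathcal W_kf(x,y)=y^{-d/2}\int_{\R^d}f(t)\,\psi_k\Bigl(\frac{t-x}y\Bigr)dt .
\]
Plancherel's theorem gives $\int|\mathcal W_kf|^2d\tau=\|f\|_2^2$. For $d=1$ this construction gives the Cauchy wavelets.

\medskip
Lieb \cite{Li} proved that coherent states minimize the Wehrl entropy for the Heisenberg group. Lieb and Solovej proved the property above for $SU(2)$ in \cite{LS14} and posed the problem for $SU(1,1)$ in \cite{LS21}. Kulikov \cite{Ku} solved it with the level set method of Nicola and Tilli \cite{NT}, and obtained the contractive inclusions between holomorphic Hardy and Bergman spaces of the disc. The scalar holomorphic series of $SU(m,1)$ were settled by \cite{LiSu,Si} together with Kalaj's isoperimetric theorem \cite{Ka2}. Van Haastrecht and Zhang \cite{HZ} took up discrete series of general simple groups, and proved sharp $L^q$ inequalities for holomorphic ones when $q$ is an even integer. For compact groups see also \cite{Zh}. We know of no earlier result for a non-holomorphic discrete series.

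In the real ball, Kalaj \cite{Ka} extended Kulikov's theorems to functions for which $\log|f|$ is subharmonic in the hyperbolic metric; see also \cite{KNOT}. His class is a multiplicative monoid. It contains neither all harmonic functions nor, as he remarks, all holomorphic ones. Kalaj and Ramos \cite{KR} asked whether it could carry the wavelet Faber--Krahn inequality of Ramos and Tilli \cite{RT} to $d\ge2$, and found an obstruction for radial windows. It thus remained open which linear spaces on the real ball obey Kulikov's theorem.

\subsection{Statement of main results}
Our main theorem answers the Lieb--Solovej question for every discrete series that is neither holomorphic nor antiholomorphic. We call such series non-holomorphic.

\begin{theorem}\label{main}
For a non-holomorphic discrete series $\pi$ of $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\pi$ has the Lieb--Solovej property.
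\item[(ii)] For infinitely many $q>2$, the vector $v_0$ maximizes $\int_Gu_f^{q/2}$ among unit vectors.
\item[(iii)] One of the following holds, with $m\ge2$:
\begin{enumerate}
\item[(a)] $\g=\mathfrak{so}(2m,1)$ and $\lambda=(h,\dots,h,\pm h)$, $h\in\{1,\frac32,2,\dots\}$;
\item[(b)] $\g=\mathfrak{sp}(m,1)$ and $V$ is the representation $1\otimes S^\ell\C^2$ of $\Sp(m)\times\Sp(1)$, $\ell\ge2m$.
\end{enumerate}
\end{enumerate}
In these cases the coherent states are the only maximizers of $\int_G\Phi(u_f)$ whenever $\Phi$ is strictly convex and $\int_G\Phi(u_{v_0})$ is finite. In particular they are the only minimizers of the Wehrl entropy.
\end{theorem}

The implication from (iii)(b) to (i) uses the isoperimetric inequality in quaternionic hyperbolic space from the preprint \cite{Ka2}. Nothing else in the paper depends on it. Outside (iii) the theorem shows that coherent states fail to be extremal for all but finitely many $L^q$ norms; we do not decide the entropy inequality there.

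\begin{theorem}\label{ball}
Let $p>0$, $\alpha\ge n-1$ and $\theta=p(n-2)/(2\alpha)$. Let $f\in\mathfrak S_\theta$ on $\B$ with $\|f\|_{\alpha,p}=1$, and put $u_0=(1-|x|^2)^\alpha$, $u=|f|^pu_0$.
\begin{enumerate}
\item[(a)] If $\alpha=n-1$, then $\tau\{u>t\}\le\tau\{u_0>t\}$ for all $t>0$.
\item[(b)] If $\alpha>n-1$, then $u\prec u_0$.
\end{enumerate}
Consequently
\begin{equation}\label{contr}
\|f\|_{\beta,q}\le\|f\|_{\alpha,p}\qquad(\beta>\alpha,\ q/\beta=p/\alpha).
\end{equation}
For given exponents with $p\ge1$, inequality \eqref{contr} holds for all harmonic functions if and only if $p/\alpha\ge2/(n-2)$.
\end{theorem}

For harmonic $f$ with $\alpha=n-1$ and $p=2(n-1)/(n-2)$, inequality \eqref{contr} is due to Hang, Wang and Yan \cite{HWY} when $\beta=n$, and is contained in Gluck's theorem \cite{Gl} for the other $\beta$; see also \cite{CGZ}. Part (a) strengthens those results to a bound on every level set.

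\begin{theorem}\label{wavelet}
Let $d,k\ge2$. Let $\Omega\subset\R^{d+1}_+$ have the same hyperbolic measure as a hyperbolic ball of radius $R\in(0,\infty)$. Then for all $f\in L^2(\R^d)$,
\begin{equation}\label{FK}
\int_\Omega|\mathcal W_kf|^2d\tau\le
\frac{\int_0^{\tanh(R/2)}r^d(1-r^2)^{k-2}dr}{\int_0^1r^d(1-r^2)^{k-2}dr}\,\|f\|_2^2 .
\end{equation}
For $f\ne0$, equality holds if and only if $f$ is a multiple of $\varphi_k((\cdot-x_0)/y_0)$ and $\Omega$ is, up to a null set, a hyperbolic ball centred at $(x_0,y_0)$. Moreover $|\mathcal W_kf|^2\prec|\mathcal W_k\varphi_k|^2$ whenever $\|f\|_2=\|\varphi_k\|_2$.
\end{theorem}

\subsection{Extremal set}
Equality holds in Theorem~\ref{ball} when $u$ is the composition of $u_0$ with a M\"obius transformation of $\B$. In case (iii)(a) of Theorem~\ref{main} the extremal values are, with $\mathrm B$ the beta function,
\begin{equation}\label{values}
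\int_Gu_{v_0}^r=\frac{\mathrm B(m,\,2(h+m-1)r-2m+1)}{\mathrm B(m,\,2h-1)}
\prod_{l=1}^{m-1}\frac{\mathrm B(l,\,2hr+l)}{\mathrm B(l,\,2h+l)} .
\end{equation}
For the de Sitter group $\Spin(4,1)$, differentiation at $r=1$ gives the least Wehrl entropy $\frac{2h+2}{2h-1}+\frac{h+1}h+\frac{2h}{2h+1}$.

\subsection{Structure of the paper}
Section~\ref{s2} contains the monotonicity theorem, and Section~\ref{s3} deduces Theorem~\ref{ball}. In Section~\ref{s4} we prove the positive part of Theorem~\ref{main} by applying monotonicity on $G/K$ and on a tower of spheres in the fibre. In Section~\ref{s5} we prove the converse by expanding the Euler--Lagrange equation for large $q$. Section~\ref{s6} treats wavelets. The Appendix collects auxiliary facts.

\section{A monotonicity theorem}\label{s2}

\subsection{Isoperimetric inequality and the function $I$}
Let $X$ be a real hyperbolic space, a round sphere, or a quaternionic hyperbolic space, with volume $|\cdot|$ and Laplace--Beltrami operator $\Delta_X$. Let $I(s)$ be the perimeter of a geodesic ball of volume $s$. This function is continuous and positive on $(0,|X|)$. Every smooth bounded open set of volume $s$ has perimeter at least $I(s)$. This is due to Schmidt \cite{Sch} in the first two cases and to Kalaj \cite[Theorem~1.1]{Ka2} in the third.

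\begin{definition}
Let $\vartheta\ne0$, $\epsilon=\operatorname{sgn}\vartheta$ and $\kappa>0$. The class $\mathcal S(\vartheta,\kappa)$ consists of the continuous $u:X\to[0,\infty)$ that are positive almost everywhere, have compact superlevel sets $\{u\ge t\}$ for $t>0$, and on $\{u>0\}$ are smooth with
\begin{equation}\label{sub}
\epsilon\,\Delta_Xu^\vartheta\ge-\kappa u^\vartheta .
\end{equation}
A \emph{model} is a member of the class that gives equality in \eqref{sub} and is a strictly decreasing function of the distance from a point.
\end{definition}

Let $u^*$ be the decreasing rearrangement of $u$ on $(0,|X|)$, and put $H(s)=\int_0^su^*$. A subscript $0$ marks the corresponding objects for a model.

\begin{theorem}\label{mono}
Let $u\in\mathcal S(\vartheta,\kappa)$ and let $u_0$ be a model in the same class. Then $H/H_0$ is nondecreasing. If $\vartheta>0$, then $u^*/u_0^*$ is also nondecreasing. In either case, $\int u=\int u_0<\infty$ implies $H\le H_0$ and $u\prec u_0$.
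\end{theorem}

The first step of the proof is Talenti's estimate \cite{Ta}. Comparison with a radial eigenfunction goes back to Chiti \cite{Ch}, for Dirichlet eigenfunctions of bounded domains. The log-subharmonic setting of \cite{Ku,Ka,KNOT} is the formal limit $\vartheta\to0$.

\begin{proof}
Put $w=\epsilon u^\vartheta$, which is an increasing function of $u$. Put $z=(u^*)^\vartheta$ and $Z(s)=\int_0^sz$. Fix $0<s_1<s_2<|X|$, let $t_i=\epsilon z(s_i)$, and suppose that $t_1>t_2$. The set $E=\{t_2<w<t_1\}$ has volume at most $s_2-s_1$, and $|\{w>t\}|\in[s_1,s_2]$ for $t_2<t<t_1$. By the coarea formula and the isoperimetric inequality,
\[
\int_E|\nabla w|\ge(t_1-t_2)\min_{[s_1,s_2]}I .
\]
The Lipschitz function $\min\{(w-t_2)_+,t_1-t_2\}$ has compact support in $\{u>0\}$. Testing \eqref{sub} against it gives
\[
\int_E|\nabla w|^2\le\kappa(t_1-t_2)\int_{\{w>t_2\}}u^\vartheta\le\kappa(t_1-t_2)Z(s_2).
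\]
By the Cauchy--Schwarz inequality, $(t_1-t_2)\min I^2\le\kappa(s_2-s_1)Z(s_2)$. Thus $z$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{ode}
-\epsilon z'\le\kappa Z/I^2,\qquad-\epsilon z_0'=\kappa Z_0/I^2 .
\end{equation}
The second relation is the divergence theorem on a geodesic ball.

By \eqref{ode}, the function $\epsilon(zZ_0-z_0Z)$ has derivative $\epsilon(z'Z_0-z_0'Z)\ge0$. It tends to $0$ as $s\to0$, so
\begin{equation}\label{wron}
\epsilon(zZ_0-z_0Z)\ge0 .
\end{equation}

Let $\vartheta>0$. Then \eqref{ode} and \eqref{wron} give
\[
-\frac{z'}z\le\frac{\kappa Z}{I^2z}\le\frac{\kappa Z_0}{I^2z_0}=-\frac{z_0'}{z_0}.
\]
So $u^*/u_0^*$ is nondecreasing, and hence so is $H/H_0$.

Let $\vartheta<0$. Now \eqref{wron} says that $z/z_0\le Z/Z_0$ and that $Z/Z_0$ is nonincreasing. Fix $s$ and put $C=Z(s)/Z_0(s)$. Then $\int_0^{s'}(z-Cz_0)\ge0$ for $s'\le s$. The function $\chi(x)=x^{1/\vartheta}$ is convex, so
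\[
\chi(Cz_0)-\chi(z)\ge-\chi'(z)\,(z-Cz_0).
\]
The factor $-\chi'(z)$ is positive and nonincreasing on $(0,s)$, so after integration by parts the right side has nonnegative integral over $(0,s)$. Hence $H(s)\le C^{1/\vartheta}H_0(s)$. On the other hand, $z(s)\le Cz_0(s)$ gives $u^*(s)\ge C^{1/\vartheta}u_0^*(s)$. Therefore $H'/H\ge H_0'/H_0$.

If the integrals agree, then $H/H_0\to1$ as $s\to|X|$, so $H\le H_0$. Finally, $\int(u-t)_+=\sup_s(H(s)-ts)$.
\end{proof}

On real hyperbolic $n$-space of curvature $-1$, write the metric of the ball or half-space model as $\varrho^{-2}|dx|^2$, with $\varrho=(1-|x|^2)/2$ or $\varrho=y$. Covariance of the conformal Laplacian reads
\begin{equation}\label{conf}
\Bigl(\Delta_X+\frac{n(n-2)}4\Bigr)\bigl(\varrho^{(n-2)/2}v\bigr)=\varrho^{(n+2)/2}\Delta v .
\end{equation}

\section{Weak-type estimate for the Hardy class and the proof of Theorem~\ref{ball}}\label{s3}

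Put $v=|f|^\theta$ and $\vartheta=(n-2)/(2\alpha)<1$. Then $u=v^{1/\vartheta}u_0$ and $u^\vartheta=v\,(1-|x|^2)^{(n-2)/2}$. For a nonnegative subharmonic $v$ write $N(v)=\|v\|_{\alpha,1/\vartheta}^{1/\vartheta}$.

Suppose first that $v$ is smooth and positive on $\overline\B$, with no normalization. By \eqref{conf}, $u\in\mathcal S(\vartheta,n(n-2)/4)$ and $u_0$ is a model. If $\alpha>n-1$, Theorem~\ref{mono} gives $u\prec N(v)u_0$.

If $\alpha=n-1$, let $r\downarrow1$. Then $\int u_0^r\,d\tau\to\infty$, and the probability measures proportional to $u_0^r\,d\tau$ converge weakly to $\sigma$. Hence $\int u^r/\int u_0^r\to N(v)$. Fix $s$ and let $C=u^*(s)/u_0^*(s)$. By Theorem~\ref{mono}, $u^*\ge Cu_0^*$ on $(s,\infty)$, so $\int u^r\ge C^r(\int u_0^r-s)$. It follows that $C\le N(v)$. Thus $u^*\le N(v)u_0^*$.

For general $v$ put $v_j(x)=(v*\eta_j)(r_jx)+1/j$, where $r_j\uparrow1$ and the $\eta_j$ are radial mollifiers. If their supports shrink fast enough, then $v_j\to v$ almost everywhere along a subsequence, and $\limsup N(v_j)\le N(v)=1$. For $\alpha>n-1$ the last inequality holds because $v$ is locally bounded and the spherical means of $v^{1/\vartheta}$ increase with the radius. For $\alpha=n-1$ it follows from Jensen's inequality, since a spherical mean of $v^{1/\vartheta}*\eta_j$ is an average of spherical means of $v^{1/\vartheta}$. Fatou's lemma now gives (a) and (b). Either one implies $\int u^{\beta/\alpha}\le\int u_0^{\beta/\alpha}$, which is \eqref{contr}.

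If $p/\alpha\ge2/(n-2)$, then $\theta\ge1$, and harmonic functions belong to $\mathfrak S_\theta$. Conversely, for $p\ge1$,
\[
\|1+tx_1\|_{\alpha,p}=1+\frac{t^2}2\,\frac{p-1}{2\alpha-n+2}+O(t^3).
\]
On a line $p=c\alpha$ with $c<2/(n-2)$, the last fraction is strictly increasing in $\alpha$. So \eqref{contr} fails there. \qed

\section{Proof of Theorem~\ref{main}: the two families}\label{s4}

\subsection{The action of $\p$ on the lowest $K$-type}
Let $\g=\kk\oplus\p$ be the Cartan decomposition, $X=G/K$ and $n=\dim X$. Let $B$ be a positive multiple of the Killing form. Choose bases $Y_i$ of $\p$ and $Z_b$ of $\kk$ that are orthonormal for $B$ and $-B$ respectively.

We recall the following from \cite[Theorems~9.20 and~12.21]{Kn}. The Harish-Chandra parameter $\Lambda$ of $\pi$ determines a positive system of roots of a compact Cartan subalgebra. Let $\rho$ and $\rho_c$ be the half sums of the positive roots and of the positive compact roots. Then $\Lambda-\rho$ is dominant, $\lambda=\Lambda+\rho-2\rho_c$, and $V$ occurs once in $\pi$. The highest weight of any $K$-type of $\pi$ is $\lambda$ plus a sum of positive roots. In particular,
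\begin{equation}\label{absent}
\text{$V_{\lambda-\beta}$ does not occur in $\pi$ if $\beta$ is a positive root.}
\end{equation}

Let $P$ be the projection onto $V$. Put $T_Y=\pi(Y)|_V$ and $T_i=T_{Y_i}$, and define the $K$-map $T:\p_\C\otimes V\to\mathcal H$ by $T(Y\otimes v)=T_Yv$. The operator $T^*T$ has blocks $T_i^*T_j$, and $T_i^*T_j-T_j^*T_i=-\pi([Y_i,Y_j])$ on $V$. Hence
\begin{equation}\label{gram}
T^*T=A+\tfrac12W,\qquad W=-\sum_b\ad Z_b\otimes\pi(Z_b),
\end{equation}
where $A$ has blocks $\frac12(T_i^*T_j+T_j^*T_i)$. On a constituent $V_\mu$ of $\p_\C\otimes V$, the operator $2W$ is the Casimir eigenvalue $|\mu+\rho_c|^2-|\rho_c|^2$ minus the Casimir eigenvalues of $\p_\C$ and $V$. For a compact symmetric pair, with the metric $-B$ on $\p$, formula \eqref{gram} holds with $-W$ in place of $W$.

In this section we consider three cases, with $m\ge2$.
\begin{enumerate}
\item[(I)] $G=\Spin(2m,1)$ and $\lambda=(h,\dots,h)$; $X$ has curvature $-1$. The other sign in (iii)(a) is obtained by an automorphism of $G$.
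\item[(II)] $G=\Spin(2m+1)$, $K=\Spin(2m)$, and $\pi$ has highest weight $(h,\dots,h)$. Here $V$ is the $K$-module generated by $v_0$, and $X$ is the unit sphere.
\item[(III)] $G=\Sp(m,1)$ and $V=1\otimes S^\ell$; $X$ has curvature between $-4$ and $-1$.
\end{enumerate}
In each case $K$ is transitive on the unit sphere of $\p$. Let $M$ be the stabilizer of a unit vector.

In (I) and (II), $\p_\C\otimes V=V_{(h+1,h,\dots,h)}\oplus V_{(h,\dots,h,h-1)}$, and $W$ acts on the summands by $h$ and $-(h+m-1)$. The map $T$ kills the second summand in (I), by \eqref{absent}, and the first in (II). In (III), $\p_\C\otimes V=(\C^{2m}\otimes S^{\ell+1})\oplus(\C^{2m}\otimes S^{\ell-1})$, and $T$ kills the second summand. So in every case the range $V'$ of $T$ is irreducible under $K$.

Moreover, \emph{$V$ is irreducible under $M$ and occurs only once in $V'$ as an $M$-module.} In (I) and (II) this is the branching rule from $\Spin(2m)$ to $\Spin(2m-1)$. In (III) we have $M=\Sp(m-1)\times\Sp(1)$ and $V'|_M=(\C^{2m-2}\otimes S^{\ell+1})\oplus S^{\ell+2}\oplus S^\ell$.

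By Schur's lemma there are constants $a,a'$ such that
\begin{equation}\label{schur}
T_Y^*T_Y=a|Y|^2\ \text{ on }V,\qquad\sum_iT_iT_i^*=a'\ \text{ on }V'.
\end{equation}
Thus $A=a$, and the eigenvalues of $T^*T$ are $0$ and $a'$. In (I) and (II), formula \eqref{gram} now determines $a$ and $a'$. In (III), apply the computation of (I) to $\mathfrak{sp}(1,1)\cong\mathfrak{so}(4,1)$, with $h=\ell/2$ and curvature $-4$. This gives $a$, and taking traces in \eqref{schur} gives $a'$. With $\theta=2-a'/a$ the results are
\[
\begin{array}{c|c|c|c|c}
&a&a'&\theta&na\theta\\\hline
\text{(I)}&(h+m-1)/2&(2h+m-1)/2&(m-1)/(h+m-1)&m(m-1)\\
\text{(II)}&h/2&(2h+m-1)/2&-(m-1)/h&-m(m-1)\\
\text{(III)}&\ell+2&2\ell+2&2/(\ell+2)&8m
\end{array}
\]

\subsection{The inequality on $G/K$}
For a unit vector $f$ put $F(g)=P\pi(g)^{-1}f$. Then $U_f=|F|^2$ is a function on $X$. The next proof uses a refined Kato inequality in the sense of \cite{SW,Br,CGH}. What matters here is that $v_0$ attains equality in it at every point.

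\begin{lemma}\label{base}
In cases \textup{(I)--(III)} we have $U_f\prec U_{v_0}$. For a unit vector $Y\in\p$, the operator $P\pi(\exp rY)|_V$ is a real scalar $\phi(r)$, and $\phi(r)^2$ equals, respectively,
\begin{equation}\label{models}
\cosh^{-4(h+m-1)}(r/2),\qquad\cos^{4h}(r/2),\qquad\cosh^{-2(\ell+2)}r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde F(g)$ be the projection of $\pi(g)^{-1}f$ onto $V'$. Regard $Y\in\p$ as a left invariant vector field. Differentiating $\ip{F(g)}v=\ip f{\pi(g)v}$ for $v\in V$ gives $YF=T_Y^*\widetilde F$. The operator $\sum\pi(Y_i)^2$ preserves $V$, since it is a combination of the Casimir operators of $G$ and $K$. By \eqref{schur} it equals $-na$ there, so $\sum Y_i^2F=-naF$. Therefore
\[
\tfrac12\Delta_X|F|^2=a'|\widetilde F|^2-na|F|^2 .
\]
Also $\frac12Y|F|^2=\operatorname{Re}\ip{\widetilde F}{T_YF}$, so where $F\ne0$,
\begin{equation}\label{kato}
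\bigl|\nabla|F|\bigr|^2\le a|\widetilde F|^2 .
\end{equation}
Combining the two relations, we obtain
\begin{equation}\label{bochner}
\frac1\theta\Delta_X|F|^\theta
=|F|^{\theta-2}\Bigl(\tfrac12\Delta_X|F|^2-\frac{a'}a\bigl|\nabla|F|\bigr|^2\Bigr)\ge-na|F|^\theta .
\end{equation}
The function $U_f$ is real analytic and not identically zero. If $X$ is noncompact it tends to $0$ at infinity, being integrable and uniformly continuous. Hence $U_f\in\mathcal S(\theta/2,na|\theta|)$.

The operator $P\pi(\exp rY)|_V$ commutes with $M$, so it is a scalar $\phi(r)$. This scalar does not depend on the unit vector $Y$. Replacing $Y$ by $-Y$ conjugates it, so it is real.

Now let $f\in V$. Then $U_f=\phi(r)^2$ is radial. The map $f\mapsto\widetilde F(\exp rY)$ is an $M$-map from $V$ to $V'$, so it equals $\phi_1(r)T_Y$ for a scalar $\phi_1(r)$. The relation $YF=T_Y^*\widetilde F$ gives $\phi'=a\phi_1$. Hence $a|\widetilde F|^2=\phi'^2$, and equality holds in \eqref{kato} and \eqref{bochner}.

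Up to the first zero of $\phi$, the function $\phi^\theta$ is therefore the regular radial solution of $\Delta_Xw=-na\theta w$ with $w(0)=1$. In the three cases this solution is $\cosh^{2-n}(r/2)$, $\cos^{2-n}(r/2)$ and $\cosh^{-2}r$. This proves \eqref{models} and shows that $U_{v_0}$ is a model. By the orthogonality relations $\int_XU_f$ does not depend on $f$, and Theorem~\ref{mono} applies.
\end{proof}

\subsection{The fibres}
\begin{lemma}\label{lift}
In cases \textup{(I)--(III)}, if the representation $V$ of $K$ has the Lieb--Solovej property, then so does $\pi$.
\end{lemma}

\begin{proof}
Fix $t>0$ and put $\Psi(x)=\int_K(x|\ip{v_0}{\pi(k)v_0}|^2-t)_+dk$. This function is convex and $\Psi(0)=0$. Since $u_f(gk)=|\ip{F(g)}{\pi(k)v_0}|^2$, the hypothesis gives
\[
\int_K(u_f(gk)-t)_+\,dk\le\Psi(U_f(gK)).
\]
For $f=v_0$ and $g=k_1\exp(rY)k_2$ we have $F(g)=\phi(r)\pi(k_1k_2)^{-1}v_0$, so equality holds. With compatible invariant measures, Lemma~\ref{base} yields
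\[
\int_G(u_f-t)_+\le\int_X\Psi(U_f)\le\int_X\Psi(U_{v_0})=\int_G(u_{v_0}-t)_+ .\qedhere
\]
\end{proof}

Every irreducible representation of $SU(2)$ has the Lieb--Solovej property \cite{LS14}. By Lemma~\ref{lift}, this settles (III).

For (I) we need the property for the representation $(h,\dots,h)$ of $\Spin(2m)$, and we argue by induction on $m$. For $m=2$ the representation factors through $SU(2)$. If the property holds for $m$, then by case (II) of Lemma~\ref{lift} it holds for the representation $(h,\dots,h)$ of $\Spin(2m+1)$. That representation is the restriction of the representation $(h,\dots,h)$ of $\Spin(2m+2)$, with the same highest weight vector. The line $\C v_0$ is fixed by the preimage of $U(m+1)$, which is transitive on $\Spin(2m+2)/\Spin(2m+1)$. So the two spin groups move this line through the same orbit and induce the same invariant probability measure on it. This completes the induction and proves that (iii) implies (i).

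Along this tower $u_{v_0}$ is the product of the first function in \eqref{models} and of the functions $\cos^{4h}(r/2)$ on the spheres of dimensions $2m-2,\dots,4,2$. This gives \eqref{values}.

If $f$ is a maximizer for a strictly convex $\Phi$ as in the theorem, then $u_f$ and $u_{v_0}$ are equimeasurable by Lemma~\ref{convex}. Hence $u_f(g)=1$ for some $g$, and $f$ is a coherent state.

\section{Proof of Theorem~\ref{main}: there are no others}\label{s5}

Clearly (i) implies (ii). Assume (ii) from now on; we prove (iii). Let $\p_\pm$ be the spans of the positive and negative noncompact root vectors. They are maximal isotropic subspaces of $\p_\C$. Since $\pi$ is non-holomorphic, they are not $K$-invariant. Let $\F_j$ be the span of the vectors obtained from $V$ by applying at most $j$ elements of $\g$.

\subsection{The Euler--Lagrange equation for large $q$}
Write $c_w(g)=\ip{\pi(g)v_0}w$ and $c=c_{v_0}$. For a $K$-finite $w\perp v_0$ put
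\[
D_w(q)=\int_G|c|^{q-2}\,\overline c\,c_w\,dg .
\]
Varying $v_0$ in the directions $w$ and $iw$ shows that $D_w(q)=0$ for each $q$ as in (ii). The $K$-finite coefficients of a discrete series lie in $L^{2-\varepsilon}(G)$ for some $\varepsilon\in(0,1)$ \cite[Chapter~VIII]{Kn}. So $D_w$ is holomorphic for $\operatorname{Re}q>2-\varepsilon$. Either its zeros accumulate at a finite point of $[2,\infty)$ and it vanishes identically, or they are unbounded. In both cases $D_w(q)=0$ along a sequence $q\to\infty$.

Put $\Gamma(Y)=P\pi(\exp Y)|_V$ for $Y\in\p$. The Cartan involution is conjugation by a central element of $K$, so $\Gamma(Y)=\Gamma(-Y)=\Gamma(Y)^*$. Thus
\[
\Gamma(Y)=1-\tfrac12T_Y^*T_Y+\tfrac1{24}P\pi(Y)^4|_V+O(|Y|^6).
\]
Matrix coefficients vanish at infinity, so for $Y\neq0$ the operator $\pi(\exp Y)$ has no eigenvector. Hence $T_Y$ is injective and $\|\Gamma(Y)\|<1$. It follows that $\|\Gamma(Y)\|\le1-C^{-1}\min(|Y|^2,1)$.

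Write $g=\exp(Y)k$ and $dg=J(Y)\,dY\,dk$, where $J$ is smooth, positive and $K$-invariant. Then $c_w(g)=\ip{\pi(k)v_0}{F_w(Y)}$ with $F_w(Y)=P\pi(\exp(-Y))w$. For small $Y$,
\[
F_{v_0}(Y)=\Gamma(Y)v_0=c(\exp Y)\,(v_0+x(Y)),
\]
where $c(\exp Y)>0$, $x(Y)\perp v_0$ and $x(Y)=O(|Y|^2)$. The region $|Y|>q^{-2/5}$ contributes $O(\exp(-q^{1/5}/C))$ to $D_w(q)$, because $c\,c_w$ is integrable. On the remaining region we integrate over $K$ by Lemma~\ref{fibre}. Along our sequence we obtain, for every $N$,
\begin{equation}\label{laplace}
\int\limits_{|Y|\le q^{-2/5}}\!\!c(\exp Y)^{q-1}\Bigl(c_w(\exp Y)+O\bigl(\sqrt q\,|x(Y)||F_w(Y)|\bigr)\Bigr)J(Y)\,dY=O(q^{-N}).
\end{equation}

Define the positive definite symmetric operator $S$ on $\p$ by $B(SY,Y)=\|\pi(Y)v_0\|^2$.

\begin{lemma}\label{second}
The operator $S$ preserves $k\p_+$ and $k\p_-$ for every $k\in K$.
\end{lemma}

\begin{proof}
Let $w\perp\F_1$. Then $F_w(Y)=O(|Y|^2)$ and $c_w(\exp Y)=\frac12\ip{\pi(Y)^2v_0}w+O(|Y|^3)$. Rescale $Y$ by $q^{-1/2}$ in \eqref{laplace} and multiply by $q^{1+n/2}$. Dominated convergence gives
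\[
\int_\p e^{-B(SY,Y)/2}\ip{\pi(Y)^2v_0}w\,dY=0 .
\]
Thus $\sum(S^{-1})_{ij}\pi(Y_i)\pi(Y_j)v_0\in\F_1$. By Lemma~\ref{AV}, $B(S^{-1}\xi,\xi)=0$ on $k\p_\pm$. These spaces are maximal isotropic, so $S^{-1}$ preserves them.
\end{proof}

\subsection{The second order term is scalar}
Call a root \emph{$K$-simple} if it is simple among the positive compact roots, and put $\lambda_\alpha=2\ip\lambda\alpha/|\alpha|^2$. If $\alpha$ is $K$-simple, then $\lambda_\alpha\ge2\ip\rho{\alpha^\vee}-2$. Therefore
\begin{equation}\label{large}
\lambda_\alpha\ge2\quad\text{if $\alpha$ is $K$-simple but not simple,}
\end{equation}
and $\lambda_\alpha\ge6$ if moreover $\alpha$ is a short root of $G_2$.

The $K$-module $\p_\C$ is either irreducible or the sum of two conjugate irreducible modules, on which the centre of $\kk$ acts with opposite signs. Let $\m$ be an irreducible summand. There is a noncompact simple root $\beta$ such that $-\beta$ is a weight of $\m$, since otherwise $\p_+$ would be one of the two summands. For this root,
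\begin{equation}\label{occurs}
V_{\lambda-\beta}\subset\m\otimes V .
\end{equation}
This follows from Proposition~\ref{PRV}(a). Indeed, if a $K$-simple root $\alpha$ is simple, then $\alpha-\beta$ is not a root. If it is not simple, then \eqref{large} gives $(\ad E_\alpha)^{\lambda_\alpha+1}=0$ for its root vector $E_\alpha$.

\begin{lemma}\label{iso}
There is $a>0$ such that $T_Y^*T_Y=a|Y|^2$ for all $Y\in\p$.
\end{lemma}

\begin{proof}
Let $\mathcal A\subset\operatorname{End}\m$ be the unital $*$-algebra generated by the orthogonal projections onto $\m\cap k\p_-$, $k\in K$. The connected group $K$ normalizes $\mathcal A$, so it fixes the central projections of $\mathcal A$. As $\m$ is irreducible, $\mathcal A$ has trivial centre. Thus
\[
\m=N_1\otimes N_2,\qquad\mathcal A=\operatorname{End}N_1\otimes1,\qquad\m\cap\p_-=N_1^-\otimes N_2 .
\]
Each $Z\in\kk$ acts as $Z'\otimes1+1\otimes Z''$ with $Z'$ traceless. No simple ideal of $\kk$ acts nontrivially on both factors, for then $\sum Z_b'\otimes Z_b''$, taken over that ideal, would be a nonzero traceless intertwiner. Hence $\kk=\kk_1\oplus\kk_2$, where $\kk_1$ is the sum of the simple ideals acting nontrivially on $N_1$, and $\kk_i$ acts on $N_i$ only. The conjugate module $\overline\m$ gives the same ideals. Accordingly write $V=V_1\otimes V_2$, $\lambda=\lambda^{(1)}+\lambda^{(2)}$ and $W=W_1+W_2$.

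The expectation of $A$ in the vector $\pi(k)v_0$ is the operator $kSk^{-1}$ on $\p_\C$. By Lemma~\ref{second} and Proposition~\ref{PRV}(c), $A$ commutes with $\mathcal A\otimes1$ on $\m\otimes V$. It also commutes with the diagonal action of $\kk_1$, and hence with $1\otimes\pi(\kk_1)$. So $A+\frac12W_2$ acts on the factor $N_2\otimes V_2$ alone, while $W_1$ acts on $N_1\otimes V_1$ alone.

By \eqref{occurs}, $N_1\otimes V_1$ has an irreducible submodule $R$ whose highest weight is $\lambda^{(1)}$ plus a weight of $N_1^-$. The highest weight of any constituent of $R\otimes N_2\otimes V_2$ is then $\lambda$ plus a negative root. By \eqref{absent}, $T$ vanishes on this whole space. Since $W_1$ is scalar on $R$, formula \eqref{gram} shows that $A+\frac12W_2$ is a scalar $a_\m$ on $\m\otimes V$.

The operator $S$ is real and commutes with the maximal torus. So it multiplies each root vector $E_\nu\in\p_\C$ by a number $S_\nu=S_{-\nu}$. If $E_\nu\in\m$, taking expectations in $E_{\pm\nu}\otimes v_0$ gives
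\[
S_\nu+\tfrac12\ip{\lambda^{(2)}}\nu=a_\m,\qquad S_\nu-\tfrac12\ip{\lambda^{(2)}}\nu=a_{\overline\m}.
\]
Thus $S$ is the scalar $a=(a_\m+a_{\overline\m})/2$. Proposition~\ref{PRV}(c) gives $T_Y^*T_Y=a|Y|^2$.
\end{proof}

\subsection{The fourth order term}
\begin{lemma}\label{fourth}
For $\xi\in\p_+$ we have $P\pi(\xi)^2P=P\pi(\xi)^4P=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{iso}, $P\pi(\xi)^2P=-aB(\xi,\xi)P=0$. Let $\phi(Y)=\operatorname{tr}\Gamma(Y)/\dim V$, a $K$-invariant function. By the same lemma, $x(Y)=O(|Y|^4)$ and
\[
c(\exp Y)=\phi(Y)\bigl(1+\psi(Y)+O(|Y|^6)\bigr),
\]
where $\psi$ is the real quartic form given by
\[
24\,\psi(Y)=\ip{\pi(Y)^4v_0}{v_0}-\operatorname{tr}(P\pi(Y)^4P)/\dim V .
\]
For $|Y|\le q^{-2/5}$ it follows that
\[
c(\exp Y)^{q-1}=\phi(Y)^{q-1}\bigl(1+q\psi(Y)+O(|Y|^4+q|Y|^6+q^2|Y|^8)\bigr).
\]

Insert this in \eqref{laplace} with $w\perp\F_3$, so that $F_w(Y)=O(|Y|^4)$. The operator $\int\phi^{q-1}\pi(\exp Y)J\,dY$, taken over the ball $|Y|\le q^{-2/5}$, commutes with $K$ and therefore preserves $V$. So the term $\int\phi^{q-1}c_w(\exp Y)J\,dY$ is exactly zero. Rescaling and multiplying by $q^{3+n/2}$, we obtain
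\[
\int_\p e^{-a|Y|^2/2}\psi(Y)\ip{\pi(Y)^4v_0}w\,dY=0 .
\]
By Lemma~\ref{AV}, $\int e^{-a|Y|^2/2}\psi(Y)B(Y,\xi)^4dY=0$ for $\xi\in K\p_+$. Since $B(\xi,\xi)=0$, we have $a^4B(Y,\xi)^4e^{-a|Y|^2/2}=\partial_\xi^4e^{-a|Y|^2/2}$. Integration by parts gives $\psi(\xi)=0$. The trace term of $\psi$ vanishes on $K\p_+$, because $\p_+$ raises weights. Hence $\ip{\pi(\xi)^4\pi(k)v_0}{\pi(k)v_0}=0$ for $\xi\in\p_+$ and all $k$, and Proposition~\ref{PRV}(c) finishes the proof.
\end{proof}

\subsection{The root system}
Grade $\g_\C=\bigoplus\g_j$ by giving the compact simple roots degree $0$ and the noncompact ones degree $1$. Then $\kk_\C$ is the even part and $\p_\C$ the odd part. As usual, $\g_1$ generates the positive part, and $\g_1$ is the direct sum of irreducible $\g_0$-modules whose lowest weights are the noncompact simple roots.

\begin{lemma}\label{grading}
We have $\g_2\ne0$ and $\g_j=0$ for $j\ge3$. Moreover $\lambda_\alpha=0$ for every compact simple root $\alpha$, and each $\m\otimes V$ has at most two irreducible constituents.
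\end{lemma}

\begin{proof}
Take $\m$ and $\beta$ as in \eqref{occurs}. The operator $T^*T=a+\frac12W$ is nonnegative and vanishes on $V_{\lambda-\beta}$. So this constituent has the least Casimir eigenvalue in $\m\otimes V$. Let $-\gamma$ be the lowest weight of $\m$. By Proposition~\ref{PRV}(b), $\lambda-\gamma$ is a weight of $V_{\lambda-\beta}$. It is an extreme weight, for otherwise the constituent with extreme weight $\lambda-\gamma$ would have a smaller Casimir eigenvalue. Hence $|\lambda-\gamma|=|\lambda-\beta|$. Writing $\gamma-\beta=\sum n_\alpha\alpha$ over the $K$-simple roots, with integers $n_\alpha\ge0$, we get
\begin{equation}\label{lengths}
\sum n_\alpha\lambda_\alpha|\alpha|^2=|\gamma|^2-|\beta|^2 .
\end{equation}

Give the shortest roots length $1$. The right side of \eqref{lengths} is at most $1$, or at most $2$ for $G_2$. By \eqref{large}, a root $\alpha$ that is not simple would contribute at least $2$ on the left, or at least $6$ for $G_2$. So only simple roots occur. Hence $\gamma$ is a weight of the irreducible $\g_0$-module with lowest weight $\beta$. Then $|\gamma|\le|\beta|$, and both sides of \eqref{lengths} vanish.

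The highest weight $\gamma$ of $\overline\m$ has degree $1$, for each choice of $\m$. So $\p_+=\g_1$ and $\g_3=0$, and $\overline\m\cap\g_1$ is the irreducible $\g_0$-module with lowest weight $\beta$ and highest weight $\gamma$. If $\g_2$ were zero, $\p_+$ would be $K$-invariant.

A compact simple root $\alpha$ occurs in some root of degree $1$, namely the sum along a shortest path in the Dynkin diagram from $\alpha$ to a noncompact node. So $n_\alpha>0$ for some $\m$, and \eqref{lengths} gives $\lambda_\alpha=0$. By Proposition~\ref{PRV}(a), each constituent of $\m\otimes V$ now comes from a $\g_0$-highest vector in $\m$. There are only two of these, one in each of $\m\cap\g_{\pm1}$.
\end{proof}

\begin{lemma}\label{nil}
For every $\xi\in\g_1$ we have $(\ad\xi)^4=0$.
\end{lemma}

\begin{proof}
We omit $\pi$ from the notation and put $\partial=\ad\xi$. For $\eta\in\g_1$, the element $\partial\eta\in\g_2$ commutes with $\xi$ and preserves $V$. Polarizing Lemma~\ref{fourth} gives $P(2\xi\eta-\partial\eta)P=0$ and $P(4\xi^3\eta-6\xi^2\partial\eta)P=0$. Thus
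\begin{equation}\label{polar}
P\xi\eta P=\tfrac12(\partial\eta)P,\qquad P\xi^3\eta P=0 .
\end{equation}
For $Z\in\kk_\C$, compress the identity
\[
Z\xi^4=\xi^4Z-4\xi^3\,\partial Z+6\xi^2\,\partial^2Z-4\xi\,\partial^3Z+\partial^4Z
\]
to $V$. Since $\partial^2Z\in\kk_\C$ and $\partial^3Z\in\g_1$, Lemma~\ref{fourth} and \eqref{polar} give
\begin{equation}\label{compress}
P\xi^3(\partial Z)P=-\tfrac14(\partial^4Z)P .
\end{equation}

By Lemma~\ref{grading}, $T$ is nonzero on at most one constituent of each $\m\otimes V$. So $TW$ is a multiple of $T$ on $\m\otimes V$. Evaluating on $\xi\otimes v$, we find $\eta\in\g_1$ such that
\[
\sum_b(\partial Z_b)Z_bv=\eta v\qquad(v\in V).
\]
Apply $P\xi^3$. By \eqref{polar} and \eqref{compress}, $\sum_b(\partial^4Z_b)Z_b$ annihilates $V$.

The map $\partial^4$ is $B$-symmetric, sends $\g_{-2}$ to $\g_2$, and kills the other $\g_j$. So $Q=\sum_b\partial^4Z_b\otimes Z_b$ lies in $S^2(\g_2)$, and it vanishes only if $\partial^4=0$. Taking adjoints, we see that $\overline Q\in S^2(\g_{-2})$ annihilates $v_0$. By Lemma~\ref{grading}, $V$ is a quotient of the generalized Verma module $S(\g_{-2})\otimes\C_\lambda$ of $\kk_\C$. The kernel is generated by the singular vectors $E_{-\alpha}^{\lambda_\alpha+1}$, with $\alpha$ a $K$-simple root of degree $2$. By \eqref{large} the kernel lies in polynomial degrees at least $3$. Hence $Q=0$.
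\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Suppose that $\beta,\beta'$ are roots of degree $1$ whose sum is a root and whose difference is not. Since $\g_3=0$, they form a base of a subalgebra $\mathfrak{sl}_3$. Its principal nilpotent $\xi=E_\beta+E_{\beta'}$ has $(\ad\xi)^4\ne0$. By Lemma~\ref{nil}, no such pair exists.

As $[\g_1,\g_1]=\g_2\ne0$, this excludes the simply laced types. In the other types the highest root has at most one coefficient equal to $1$. Its degree is $2$, so there is a single noncompact simple root, and that root has coefficient $2$.

In $G_2$ and $F_4$, if this simple root $\beta$ is long, then $\beta$ and the highest root minus $\beta$ form a forbidden pair. If it is the short end node of $F_4$, the roots $\frac12(1,1,1,1)$ and $\frac12(1,-1,-1,-1)$ do.

In $B_r$ and $C_r$ the degree of a root is the sum of its first $j$ coordinates, where $2\le j\le r$ for $B_r$ and $1\le j<r$ for $C_r$. If $2\le j<r$, then $\varepsilon_1+\varepsilon_r$ and $\varepsilon_2-\varepsilon_r$ form a forbidden pair.

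There remain $B_r$ with $j=r$, which is $\mathfrak{so}(2r,1)$, and $C_r$ with $j=1$, which is $\mathfrak{sp}(r-1,1)$. They coincide for $r=2$. By Lemma~\ref{grading}, $\lambda$ is a multiple of $(1,\dots,1)$ or of $\varepsilon_1$, respectively. Dominance of $\Lambda-\rho$ gives the ranges of $h$ and $\ell$ in (iii).
\end{proof}

\section{An application to wavelets: proof of Theorem~\ref{wavelet}}\label{s6}

Let $n=d+1$ and $\omega=\xi/|\xi|$, and normalize $\|f\|_2=\|\varphi_k\|_2$. We have $\mathcal W_kf=C_k\,y^{(n-2+k)/2}F$, where
\[
F(x,y)=\int_{\R^d}\widehat f(\xi)\,|\xi|^{(k-1)/2}(i\omega,-1)^{\otimes k}e^{ix\cdot\xi-y|\xi|}\,d\xi .
\]
If $\widehat f$ vanishes near $0$, then $F=\nabla^kU$ with $U$ harmonic. In general $F$ is a locally uniform limit of such fields. By \eqref{CZ}, $|F|^{\theta_k}$ is subharmonic.

Put $u=|\mathcal W_kf|^2$. Then $u^{\theta_k/2}$ is a multiple of $y^{(n-2)/2}|F|^{\theta_k}$. The function $u$ is real analytic and not identically zero. It is integrable and uniformly continuous in the hyperbolic metric, so it tends to $0$ at infinity. By \eqref{conf}, $u\in\mathcal S(\theta_k/2,n(n-2)/4)$.

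For $f=\varphi_k$ put $D^2=|x|^2+(1+y)^2$. Then
\[
F=\nabla^k\int|\xi|^{-1}e^{ix\cdot\xi-(1+y)|\xi|}d\xi=\text{const}\cdot\nabla^kD^{2-n}.
\]
By homogeneity and rotation invariance about $(0,-1)$, $|F|$ is a multiple of $D^{2-n-k}$. So $|F|^{\theta_k}$ is harmonic. Moreover $u_0=|\mathcal W_k\varphi_k|^2$ is a multiple of
\[
(4y/D^2)^{n-2+k}=\cosh^{-2(n-2+k)}(r/2),
\]
where $r$ is the hyperbolic distance from $(0,1)$. Hence $u_0$ is a model. Theorem~\ref{mono} gives $u\prec u_0$, and $\int_\Omega u\,d\tau\le H(s)\le H_0(s)$ for $s=\tau(\Omega)$. Computing $H_0$ in the ball model gives \eqref{FK}, with equality in the stated cases.

Conversely, suppose that equality holds. The nondecreasing function $u^*/u_0^*$ then has average $1$, with weight $u_0^*$, on both $(0,s)$ and $(s,\infty)$. So $u^*=u_0^*$, and $\max u=u_0(0,1)$. After translating and dilating $f$ we may assume that $u(0,1)=u_0(0,1)$. Put $\chi=\widehat f/\widehat\varphi_k$ and $d\nu=\widehat\varphi_k^{\,2}d\xi$. Then
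\[
u(0,1)=C_k^2\iint\chi(\xi)\overline{\chi(\xi')}\,(1+\omega\cdot\omega')^k\,d\nu(\xi)\,d\nu(\xi').
\]
The integral of the kernel in $\xi'$ does not depend on $\xi$, and $\int|\chi|^2d\nu=\int d\nu$. Hence
\[
0=u_0(0,1)-u(0,1)=\frac{C_k^2}2\iint|\chi(\xi)-\chi(\xi')|^2(1+\omega\cdot\omega')^k\,d\nu\,d\nu .
\]
So $\chi$ is constant and $u=u_0$. Since $u_0$ is strictly decreasing in $r$, the set $\Omega$ is a centred ball up to a null set. \qed

\section{Appendix}

\begin{lemma}\label{convex}
Let $u\prec u_0\le1$, and let $\Phi$ be continuous and convex on $[0,1]$ with $\Phi(0)=0$. Then $\int\Phi(u)\le\int\Phi(u_0)$, where the value $-\infty$ is allowed. If $\Phi$ is strictly convex and the two integrals are finite and equal, then $u$ and $u_0$ are equimeasurable.
\end{lemma}

\begin{proof}
The case $t=1$ of the definition gives $u\le1$ almost everywhere. With $\mu$ the measure $\Phi''$,
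\[
\Phi(x)=\Phi'(\tfrac12+)\,x-\int_{(0,1/2]}\bigl(x-(x-t)_+\bigr)d\mu(t)+\int_{(1/2,1)}(x-t)_+\,d\mu(t).
\]
This proves the inequality. In the equality case, the continuous function $t\mapsto\int(u_0-t)_+-\int(u-t)_+$ vanishes on the support of $\mu$, which is all of $(0,1)$. Its right derivative is the difference of the distribution functions.
\end{proof}

\begin{proposition}\label{PRV}
Let $\m$ and $V=V_\lambda$ be irreducible modules of a compact connected group $K$.
\begin{enumerate}
\item[(a)] The multiplicity of $V_{\lambda+\nu}$ in $\m\otimes V$ is the dimension of the space of $x\in\m$ of weight $\nu$ such that $E_\alpha^{\lambda_\alpha+1}x=0$ for all simple roots $\alpha$ of $K$.
\item[(b)] If $x$ is a lowest weight vector of $\m$, of weight $-\gamma$, then $x\otimes v_0$ generates $\m\otimes V$. The irreducible module with extreme weight $\lambda-\gamma$ occurs in $\m\otimes V$.
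\item[(c)] If $L\in\operatorname{End}V$ and $\ip{L\pi(k)v_0}{\pi(k)v_0}=0$ for all $k\in K$, then $L=0$.
\end{enumerate}
\end{proposition}

Parts (a) and (b) are classical; see \cite[Section~2]{PRV}. Part (c) is the first assertion of (b) for $\m=V^*$.

\begin{lemma}\label{AV}
In the notation of Section~\ref{s5}, let $Q\in S^j(\p)$ be real, and suppose that its symmetrization maps $v_0$ into $\F_{j-1}$. Then $Q$, regarded through $B$ as a polynomial on $\p_\C$, vanishes on $K\p_+\cup K\p_-$.
\end{lemma}

\begin{proof}
The graded module $\bigoplus\F_i/\F_{i-1}$ over $S(\p_\C)$ is generated by $V$. Its support is the associated variety of $\pi$. For a discrete series this variety is $K_\C\p_-$, up to the sign convention that exchanges $\p_\pm$; see \cite{Ya}. At a point $\xi$ of the support, the fibre of the module is a nonzero quotient of $V$. By irreducibility and analyticity, $\pi(k)v_0$ has nonzero image in it for a dense set of $k$. Since $(kQ)\cdot\pi(k)v_0=0$ in the graded module, $(kQ)(\xi)=0$ for these $k$, and hence $Q(\xi)=0$. As $Q$ is real, it also vanishes on the conjugate variety.
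\end{proof}

\begin{lemma}\label{fibre}
For $z,y\in V$ and $q\ge4$ put
\[
\mathcal N_q(z,y)=\int_K|\ip{\pi(k)v_0}z|^{q-2}\,\overline{\ip{\pi(k)v_0}z}\,\ip{\pi(k)v_0}y\,dk,
\]
and let $l$ be the dimension of the $K$-orbit of the line $\C v_0$. Then $n_q=\mathcal N_q(v_0,v_0)$ is comparable to $q^{-l/2}$. For $x\perp v_0$ with $|x|\le q^{-1/2}$,
\[
\mathcal N_q(v_0+x,y)=n_q\bigl(\ip{v_0}y+O(\sqrt q\,|x||y|)\bigr).
\]
\end{lemma}

\begin{proof}
The function $t(k)=(1-|\ip{\pi(k)v_0}{v_0}|^2)^{1/2}$ is comparable to the distance from the base point in the orbit. This gives the size of $n_q$. The functional $\mathcal N_q(v_0,\cdot)$ is represented by a vector of weight $\lambda$, so it equals $n_q\ip{v_0}\cdot$. For $0\le s\le1$ we have $|\ip{\pi(k)v_0}x|\le t|x|$ and $|\ip{\pi(k)v_0}{v_0+sx}|\le e^{-t^2/2+t|x|}$. Hence
\[
\Bigl|\frac d{ds}\mathcal N_q(v_0+sx,y)\Bigr|\le Cq|x||y|\int_Kt\,e^{-qt^2/8}\,dk\le C'\sqrt q\,|x||y|\,q^{-l/2}.\qedhere
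\]
\end{proof}

\end{document}
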